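\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\td}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of exponential mixing on self-conformal sets]
{A short proof of exponential mixing for Gibbs measures on self-conformal sets}
\author{Claude}
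\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Li and Velani proved that every Gibbs measure on a self-conformal
set in $\R^d$ with the open set condition is exponentially mixing with
respect to Euclidean balls. We give a short proof of their theorem in
full generality. It rests on one geometric fact: given any ball, every
cylinder has a descendant, a fixed number of generations down, that lies
entirely inside or entirely outside the ball. No rigidity theorem is
used, and no estimate for the measure of balls or annuli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Consider a probability measure-preserving system $(X,\cB,\mu,T)$ with
$X\subseteq\R^d$. This note concerns the following strong form of mixing.

\begin{definition}
The measure $\mu$ is \emph{exponentially mixing} if there are $C>0$ and
$\gamma\in(0,1)$ such that
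\begin{equation}\label{mix}
  \big|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)\big|\ \le\ C\gamma^n\mu(F)
\end{equation}
for every $n\in\N$, every open or closed Euclidean ball $B\subseteq\R^d$,
of any centre and radius, and every $\mu$-measurable set $F$.
\end{definition}

The property matters because it feeds directly into the quantitative
Borel--Cantelli lemma. The result is an asymptotic formula, with
essentially square-root error, for the number of visits of a typical orbit
to a sequence of target balls; see the survey \cite{survey}. Systems known
to satisfy \eqref{mix} include the following.
\begin{itemize}[itemsep=1ex]
\item In 1967, Philipp \cite{philipp} treated the maps behind base-$b$
expansions, $\beta$-expansions and continued fractions, each with its
absolutely continuous invariant measure.
\item In 2023, Li, Liao, Velani and Zorin \cite{llvz} treated a class of
expanding matrix transformations of tori, again with absolutely continuous
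measures.
\item In 2025, Huang, Li and Velani \cite{hlv} treated Gibbs measures on
self-conformal sets in all dimensions. These measures are typically
singular.
\end{itemize}

In the last setting, mixing for cylinder sets is classical, and the
difficulty is to pass from cylinders to balls. The route taken in
\cite{hlv} is to bound the measure of thin annuli. No such bound can hold
for all balls, since the self-conformal set $K$ may itself lie on a
sphere. The authors therefore first prove a rigidity theorem
\cite[Theorem~1.4]{hlv}, which leaves three possibilities: $\mu$ charges no
proper $C^1$ submanifold, or $K$ lies in a proper affine subspace or a
sphere, or $K$ lies on finitely many planar analytic curves. Each is then
handled by its own estimates \cite[Sections~6 and~7]{hlv}. We know of no
other proof, and this prompts the following question.

\begin{question}\label{ques}
Can \eqref{mix} be proved for self-conformal systems without the rigidity
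theorem and without measuring annuli?
\end{question}

\subsection{Main results}

As in \cite{hlv}, a \emph{self-conformal system} $(\Phi,K,\mu,T)$ on $\R^d$
consists of
\begin{itemize}[itemsep=1ex]
\item a $C^{1+\alpha}$ conformal iterated function system (IFS)
$\Phi=\{\varphi_j\}_{j\in\Sigma}$ with the open set condition, where
$\Sigma=\{1,\dots,m\}$ and $m\ge2$;
\item its attractor $K$, whose cylinders are denoted by $K_I$;
\item a Gibbs measure $\mu$ on $K$;
\item the map $T$ induced on $K$ by the shift.
\end{itemize}
The definitions are recalled in Section~\ref{prelim}. We answer
Question~\ref{ques} by giving such a proof of the main theorem of
\cite{hlv}.

\begin{theorem}[Huang, Li and Velani {\cite[Theorem~1.3]{hlv}}]\label{main}
For every $d\ge1$ and every self-conformal system $(\Phi,K,\mu,T)$ on
$\R^d$, the measure $\mu$ is exponentially mixing.
\end{theorem}

Say that a set $E$ \emph{cuts} a set $A$ if both $A\cap E$ and
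$A\setminus E$ are non-empty. When a ball is approximated by cylinders,
the only ones that cause an error are those that it cuts. Cylinders that
merely lie near its boundary, or on it, are harmless. For instance, if
$K\subseteq\partial B$ then every annulus about $\partial B$ has full
measure, yet $B$ cuts no cylinder at all. This is why the following
statement needs no exceptions.

\begin{theorem}\label{uncut}
Let $\Phi$ be a conformal IFS on $\R^d$, with or without the open set
condition. There exists $N\in\N$ with the following property. For every
open ball $B\subseteq\R^d$ and every finite word $I$, there is a word
$J\in\Sigma^N$ such that $B$ does not cut $K_{IJ}$.
\end{theorem}

For $d\neq2$ this comes down to the compactness of the unit sphere of a
finite-dimensional subspace of $C(K)$. In the plane, where conformal maps
need not be M\"obius, we also use normal families and Rolle's theorem.

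\begin{remark}
Several ingredients of the proof come from earlier work.
\begin{enumerate}[label=(\roman*),itemsep=1ex]
\item The approximation of a set by cylinders from inside and outside,
with the cut cylinders as the error, is used in
\cite[Section~6 and Appendix~C]{hlv}.
\item Discarding a fixed proportion of the mass at each scale is the
standard way to prove decay estimates for fractal measures. See Kleinbock,
Lindenstrauss and Weiss \cite{klw}, Urba\'nski \cite{urbanski} and
\cite[Section~7]{hlv}. Measuring a function by its supremum on the fractal,
as we do when $d\ne2$, is in the spirit of the decaying measures of
\cite{klw}.
\item Our planar argument begins with a blow-up of the kind used by
K\"aenm\"aki \cite{kaenmaki} and in \cite[Sections~3 and~7]{hlv}. It goes
on to count intersections of circles with an analytic arc, as does
\cite[Lemma~6.1]{hlv}, also by Rolle's theorem.
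\end{enumerate}
What we add is Theorem~\ref{uncut} and its proof. The main saving comes
from asking only that a descendant be uncut, where \cite{hlv} asks that it
be far from the sphere. A second saving comes from describing balls by
elements of one finite-dimensional vector space, so that spheres
degenerating to hyperplanes need no separate treatment.
\end{remark}

\begin{remark}
The shrinking target theorem of \cite{hlv} depends only on
Theorem~\ref{main} and the quantitative Borel--Cantelli lemma. The rigidity
theorem and the annulus estimates are separate results, and the latter are
used again in the recurrence applications of \cite{hlv}. We do not reprove
them.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{prelim} contains the definitions and the classical facts that
we quote. Section~\ref{secmix} deduces Theorem~\ref{main} from
Theorem~\ref{uncut}, which is proved in Section~\ref{seccut}. No result of
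\cite{hlv} is used.

\section{Self-conformal systems: definitions and classical facts}
\label{prelim}

\subsection{Conformal maps}

Let $\Omega\subseteq\R^d$ be bounded, open and connected. An injective
$C^1$ map $f:\Omega\to\R^d$ is \emph{conformal} if each $f'(\x)$ is a
non-zero multiple of an orthogonal matrix. We identify $\R^2$ with $\bC$
and use two facts.
\begin{enumerate}[label=(C\arabic*),itemsep=1ex]
\item\label{C1} A conformal map on $\Omega$ is strictly monotone if $d=1$,
and holomorphic or anti-holomorphic if $d=2$. If $d\ge3$, it is the
restriction of a M\"obius transformation (Liouville's theorem
\cite[Section~3.8]{gmp}).
\item\label{C2} Let $z_0\in\Omega\subseteq\bC$. Every sequence of injective
holomorphic maps $f_k:\Omega\to\bC$ with $f_k(z_0)=0$ and $f_k'(z_0)=1$ has
a subsequence that converges locally uniformly to an injective holomorphic
map.
\end{enumerate}
The second is the usual compactness of normalized univalent functions.
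Koebe's distortion theorem, applied along chains of discs, makes the
sequence locally bounded, and the theorems of Montel and Hurwitz then apply
\cite[Chapters~1 and~2]{duren}.

\subsection{Conformal IFS}

A \emph{conformal IFS} is a family $\Phi=\{\varphi_j\}_{j\in\Sigma}$ of
conformal contractions of $\Omega$ such that, for some $\kappa<1$,
\[
  \overline{\varphi_j(\Omega)}\subseteq\Omega,\qquad
  0<\inf_\Omega|\varphi_j'|\le\sup_\Omega|\varphi_j'|\le\kappa
  \qquad(j\in\Sigma).
\]
It is $C^{1+\alpha}$ if each $|\varphi_j'|$ is $\alpha$-H\"older. The
\emph{open set condition} asks for a non-empty open set $V\subseteq\Omega$
whose images $\varphi_j(V)$ are pairwise disjoint subsets of $V$. The
\emph{attractor} is the unique non-empty compact set $K\subseteq\Omega$
with $K=\bigcup_j\varphi_j(K)$.

For a word $I=i_1\cdots i_n$ of length $|I|=n\ge0$, put
$\varphi_I:=\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}$ and
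$K_I:=\varphi_I(K)$. The map $\varphi_I$ multiplies the length of a path
by at most $\kappa^{|I|}$. Any two points of $K$ are joined in $\Omega$ by
a path of uniformly bounded length, so
\begin{equation}\label{small}
  \diam K_I=O(\kappa^{|I|}).
\end{equation}
Let $[I]\subseteq\Sigma^\N$ be the set of sequences beginning with $I$, and
let $\sigma$ be the shift. The \emph{coding map} $\pi:\Sigma^\N\to K$ sends
$\omega$ to the single point of $\bigcap_nK_{\omega_1\cdots\omega_n}$, so
that $\pi([I])=K_I$.

\subsection{Gibbs measures}

Two sequences in $\Sigma^\N$ are at distance $m^{-n}$ if their longest
common prefix has length $n$. We write $\|f\|_\beta$ for the sum of the
supremum norm and the $\beta$-H\"older constant of a function $f$ on
$\Sigma^\N$.

Let $g_j:\varphi_j(\Omega)\to\R_{>0}$ $(j\in\Sigma)$ be H\"older
continuous. The potential $\psi(\omega):=\log g_{\omega_1}(\pi\omega)$ is
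$\beta$-H\"older for some $\beta>0$. Let $\nu$ be its Gibbs measure
\cite[Chapter~1]{bowen}. This is the unique $\sigma$-invariant probability
measure such that, for some $P\in\R$,
\begin{equation}\label{gibbs}
  \nu([\omega_1\cdots\omega_n])\ \asymp\
  \exp\Big(\sum_{i=0}^{n-1}\psi(\sigma^i\omega)-nP\Big)
\end{equation}
uniformly in $\omega$ and $n$. The \emph{Gibbs measure on $K$} is
$\mu:=\nu\circ\pi^{-1}$.

By Fan and Lau \cite[Theorems~1.1 and~2.2 and their proofs]{fanlau}, $\mu$
is the measure obtained from the Ruelle operator on $K$ with weights $g_j$,
which is the definition adopted in \cite{hlv}. They also show that, under
the open set condition, $\mu(K_I\cap K_J)=0$ for distinct words $I,J$ of
equal length. Thus $\mu$-almost every point has a unique coding. One sets
$T:=\pi\circ\sigma\circ\pi^{-1}$ at such points and $T\x:=\x$ elsewhere.

We need only three properties of these objects.
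\begin{enumerate}[label=(P\arabic*),itemsep=1ex]
\item\label{P1} For each $n$, we have $T^n\circ\pi=\pi\circ\sigma^n$ at
$\nu$-almost every point. This follows from the definition of $T$ and the
invariance of $\nu$.
\item\label{P2} There is $\eta\in(0,1)$ with $\nu([Ij])\ge\eta\,\nu([I])$
for all words $I$ and all $j\in\Sigma$. This follows from \eqref{gibbs},
because $\psi$ is bounded.
\item\label{P3} There are $C_0>0$ and $\rho\in(0,1)$ such that
\[
  \Big|\int f_1\cdot f_2\circ\sigma^n\,\td\nu
  -\int f_1\,\td\nu\int f_2\,\td\nu\Big|
  \ \le\ C_0\,\rho^n\,\|f_1\|_\beta\int|f_2|\,\td\nu
\]
for all $\beta$-H\"older $f_1$, all $f_2\in L^1(\nu)$ and all $n\in\N$.
This is the classical decay of correlations for the full shift
\cite[Theorem~1.6]{baladi}.
\end{enumerate}

\section{Proof of Theorem~\ref{main} modulo Theorem~\ref{uncut}}
\label{secmix}

A closed ball is a decreasing intersection of open balls, so it suffices to
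prove \eqref{mix} for open balls. Fix an open ball $B$ and a
$\mu$-measurable set $F$. For $\ell\ge0$, put
\[
  U_\ell:=\bigcup_{I\in\Sigma^\ell:\ K_I\subseteq B}[I],
  \qquad\qquad
  D_\ell:=\bigcup_{I\in\Sigma^\ell:\ B\text{ cuts }K_I}[I].
\]
Then $U_\ell\subseteq\pi^{-1}B\subseteq U_\ell\cup D_\ell$. Let $W$ be
either $U_\ell$ or $U_\ell\cup D_\ell$. The indicator function of $W$
depends only on the first $\ell$ symbols, so its $\beta$-H\"older norm is
at most $2m^{\beta\ell}$. By \ref{P3},
\[
  \big|\nu(W\cap\sigma^{-n}\pi^{-1}F)-\nu(W)\mu(F)\big|
  \ \le\ 2C_0\,m^{\beta\ell}\rho^n\mu(F).
\]
By \ref{P1}, the number
$\mu(B\cap T^{-n}F)=\nu(\pi^{-1}B\cap\sigma^{-n}\pi^{-1}F)$ lies between
the two values of $\nu(W\cap\sigma^{-n}\pi^{-1}F)$. Since
$|\nu(W)-\mu(B)|\le\nu(D_\ell)$, we obtain
\begin{equation}\label{sandwich}
  \big|\mu(B\cap T^{-n}F)-\mu(B)\mu(F)\big|
  \ \le\ \big(\nu(D_\ell)+2C_0\,m^{\beta\ell}\rho^n\big)\,\mu(F).
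\end{equation}

Now let $N$ be given by Theorem~\ref{uncut}, and put
$\theta:=1-\eta^N\in(0,1)$. If $B$ cuts $K_{IJ}$ then it cuts $K_I$, so
$D_{\ell+N}\subseteq D_\ell$. By Theorem~\ref{uncut}, each $[I]$ with
$|I|=\ell$ contains some $[IJ]$ with $|J|=N$ that is disjoint from
$D_{\ell+N}$. By \ref{P2}, $\nu([IJ])\ge\eta^N\nu([I])$. Summing over
$[I]\subseteq D_\ell$ gives $\nu(D_{\ell+N})\le\theta\,\nu(D_\ell)$, and
hence
\[
  \nu(D_{kN})\le\theta^k\qquad\forall\ k\ge0.
\]

Finally, fix $M\in\N$ with $m^{\beta N}\rho^M\le\theta$. Given $n$, take
$k:=\lfloor n/M\rfloor$ and $\ell:=kN$. Then
$m^{\beta\ell}\rho^n\le\theta^k$, so the right-hand side of
\eqref{sandwich} is at most $(1+2C_0)\,\theta^k\mu(F)$. This proves
\eqref{mix} with $C=(1+2C_0)/\theta$ and $\gamma=\theta^{1/M}$, neither of
which depends on $B$ or $F$. \qed

\section{Proof of Theorem~\ref{uncut}}\label{seccut}

Let $\cQ$ be the $(d+2)$-dimensional real vector space of polynomials
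\[
  q(\x)=a|\x|^2+\mathbf b\cdot\x+c\qquad(a,c\in\R,\ \mathbf b\in\R^d).
\]
Open balls, open half-spaces and complements of closed balls all have the
form $\{q<0\}$ with $q\in\cQ$. We shall take limits of such functions, and
the following observation tells us what the limits look like.

\begin{lemma}\label{vanish}
Let $u_k:K\to\R$ be continuous functions converging uniformly to $u$. If
$\{u_k<0\}$ cuts $K_J$ whenever $|J|\le k$, then $u$ vanishes identically
on $K$.
\end{lemma}

\begin{proof}
Suppose that $u(\x)\ne0$. By \eqref{small}, there is a cylinder $K_J$
containing $\x$ on which $|u-u(\x)|<|u(\x)|/2$. For all large $k$, the
function $u_k$ has the sign of $u(\x)$ throughout $K_J$. So $\{u_k<0\}$
does not cut $K_J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uncut}]
Suppose that no $N$ works. For each $k\in\N$, take a word $I$ and an open
ball $B_k$ for which $N=2k$ fails, and form $I_k$ by appending any $k$
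letters to $I$. Then
\begin{equation}\label{bad}
  |I_k|\ge k,\qquad\text{and}\qquad
  B_k\ \text{ cuts }\ K_{I_kJ}\ \text{ whenever }\ |J|\le k.
\end{equation}
The second condition says that the set
\[
  E_k:=\{\x\in\Omega:\varphi_{I_k}(\x)\in B_k\}
\]
cuts $K_J$ whenever $|J|\le k$. In particular, $E_k$ cuts $K$. Note that
\eqref{bad} survives passing to a subsequence and relabelling.

\medskip
\noindent$\bullet$ \textit{Case 1: $d\ne2$.}
We apply \ref{C1}. If $d=1$, then $E_k$ is a bounded open interval. If
$d\ge3$, then $E_k$ is the part of $\Omega$ lying in a M\"obius image of
$B_k$. In both cases $E_k=\Omega\cap\{q_k<0\}$ for some $q_k\in\cQ$.

Since $E_k$ meets $K$, we may scale $q_k$ by a positive constant so that
$\max_K|q_k|=1$. The restrictions $q_k|_K$ then lie on the unit sphere of a
finite-dimensional subspace of $C(K)$. So a subsequence converges uniformly
on $K$ to a function of norm one. This contradicts Lemma~\ref{vanish}.

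\medskip
\noindent$\bullet$ \textit{Case 2: $d=2$.}
Being cut, $K$ has at least two points. Its injective images $K_J$ are
arbitrarily small, so $K$ is infinite, and hence so is every cylinder. We
first place $K$ on an analytic curve, and then count in two ways the points
where $\partial B_k$ meets this curve.

\medskip
\noindent\textit{Step 1: $K$ lies on an analytic curve $\Gamma$.}
Fix $z_0\in\Omega$ and a norm on $\cQ$. By \ref{C1}, there is a similarity
$s_k$ of the plane, possibly orientation reversing, such that
$f_k:=s_k\circ\varphi_{I_k}$ is holomorphic with $f_k(z_0)=0$ and
$f_k'(z_0)=1$. Write the disc $s_k(B_k)$ as $\{q_k<0\}$, where $q_k\in\cQ$
has norm one. Then $E_k=\{q_k\circ f_k<0\}$.

By \ref{C2} and compactness, we may assume that $f_k$ converges locally
uniformly to an injective holomorphic map $f$, and that $q_k\to q\ne0$.
Then $q_k\circ f_k\to q\circ f$ uniformly on $K$, and Lemma~\ref{vanish}
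gives
\[
  K\ \subseteq\ \Gamma:=\{z\in\Omega:q(f(z))=0\}.
\]
The zero set of $q$ contains the infinite set $f(K)$, so it is a circle or
a line. Since $f$ is biholomorphic onto its open image, every $z\in\Gamma$
has arbitrarily small neighbourhoods in $\Gamma$ of the form $\xi([-1,1])$,
where $\xi$ is injective and real analytic and $\xi(0)=z$. We call these
\emph{arcs about $z$}.

\medskip
\noindent\textit{Step 2: an upper bound.}
By \eqref{small} and \eqref{bad}, we may assume that the cylinders
$K_{I_k}$ converge to a point $p\in K$. We claim that there are a
neighbourhood $A$ of $p$ in $\Gamma$ and an integer $L\ge0$ such that
\begin{equation}\label{few}
  \#(A\cap\partial B_k)\le L\qquad\text{for all large }k.
\end{equation}

Let $\xi([-1,1])$ be an arc about $p$. Let $y_k$ and $r_k$ be the centre
and radius of $B_k$, and put
\[
  h_k(t):=|\xi(t)-y_k|^2-r_k^2\qquad(-1\le t\le1).
\]
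For large $k$ the arc contains $K_{I_k}$, which meets $B_k$, so
$h_k\not\equiv0$. All the $h_k$ belong to $\{Q\circ\xi:Q\in\cQ\}$, a
finite-dimensional space of real analytic functions. After normalizing them
and passing to a subsequence, we may therefore assume that they converge in
this space to some $h\not\equiv0$. As the dimension is finite, derivatives
of each order converge uniformly too.

Since $h$ is analytic, $h^{(L)}(0)\ne0$ for some $L\ge0$. Hence there is
$\epsilon\in(0,1)$ such that, for all large $k$, the derivative $h_k^{(L)}$
has no zero in $[-\epsilon,\epsilon]$. By Rolle's theorem, $h_k$ has at
most $L$ zeros there. This is \eqref{few} with
$A:=\xi([-\epsilon,\epsilon])$.

\medskip
\noindent\textit{Step 3: a lower bound.}
Choose pairwise disjoint arcs $A_0,\dots,A_L$ about $L+1$ distinct points
of $K$. By \eqref{small}, each $A_i$ contains a cylinder $K_{J_i}$.

The function $q\circ f\circ\varphi_{I_k}$ is real analytic on $\Omega$, and
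it vanishes on $K$ because $\varphi_{I_k}(K)\subseteq K\subseteq\Gamma$. It
thus has infinitely many zeros on the compact analytic arc $A_i$, and so
vanishes on all of $A_i$. In other words,
\[
  \varphi_{I_k}(A_i)\subseteq\Gamma\qquad(0\le i\le L).
\]
These curves meet $K_{I_k}$ and have length $O(\kappa^k)$. They therefore
converge to $p$, and lie in $A$ for all large $k$.

Each curve $\varphi_{I_k}(A_i)$ is connected and contains $K_{I_kJ_i}$,
which is cut by $B_k$ once $k\ge|J_i|$. So each of them meets
$\partial B_k$. They are pairwise disjoint because $\varphi_{I_k}$ is
injective. Hence $\#(A\cap\partial B_k)\ge L+1$ for all large $k$. This
contradicts \eqref{few} and completes the proof.
\end{proof}

\end{document}
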